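# A Short Real Proof of the Scaling Law for the Fibonacci Map

Claude

*Autonomous unpublished manuscript*

## §1. Introduction.

Lyubich and Milnor [LM] determined the small scale geometry of a unimodal map whose critical point makes its closest returns at the Fibonacci moments. The hard part of their theorem is that successive returns shrink faster than any geometric progression. They first obtain real a priori bounds and show that one sufficiently small scaling ratio is enough. They then produce such a ratio using renormalization limits, polynomial-like maps, quasi-conformal surgery and a rigidity theorem of Yoccoz.

Keller and Nowicki [KN] later treated Fibonacci maps with negative Schwarzian derivative by real estimates alone, and obtained an invariant measure for critical orders up to $2+\epsilon$. (See [CNV] for circle coverings.) Decay of geometry for general non-renormalizable combinatorics is due to Lyubich [L] and to Graczyk, Sands and Świątek [GSS], with a real proof by Shen [Sh].

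This note proves the whole Lyubich–Milnor theorem from one inequality which telescopes. It needs no a priori bounds, no starting condition and no Koebe Principle, and the Schwarzian derivative appears only in the assertion about invariant measures.

Let $u(0)=u(1)=1$ and $u(n+1)=u(n)+u(n-1)$. Let $f$ be a $C^2$ map of $[-1,1]$ into itself, with $f(\pm1)=1$, whose only critical point is a minimum at $0$. This point is *non-degenerate* if $f=f(0)+\varphi^2$ near $0$, where $\varphi$ is a $C^2$ diffeomorphism. Put $x_m=f^m(0)$ and $\mathcal O=\{x_0,x_1,\dots\}$. We call $f$ a *Fibonacci map* if it has the kneading data of [LM], namely, for all $n\ge1$,

$$\operatorname{sgn}x_{u(n)}=(-1)^{(n+1)(n+2)/2},\qquad \operatorname{sgn}x_{u(n+1)+k}=\operatorname{sgn}x_k\quad(0<k<u(n)). \tag{1-1}$$

> **Theorem 1.1** ([LM, Theorem 1.3]). *Let $f$ be a $C^2$ Fibonacci map with non-degenerate critical point.*
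>
> 1. *There are $a>0$ and $q<1$ such that* $\ |x_{u(n)}|/|x_{u(n-1)}|=a\,2^{-n/3}(1+O(q^n)).$
> 2. *The set $\overline{\mathcal O}$ has Hausdorff dimension zero, and the Liapunov exponent at $x_1$ is zero.*
> 3. *If a second such map $\tilde f$ has the same $a$, then $x_m\mapsto\tilde x_m$ extends to a conjugacy $h$ between the orbit closures. It is smooth: as $y\to x$ in $\overline{\mathcal O}$, the quotient $(h(y)-h(x))/(y-x)$ has a positive limit, continuous in $x$.*
> 4. *If $f$ has negative Schwarzian derivative, then it has exactly one absolutely continuous invariant probability measure. Its support is $[x_1,x_2]$ and its entropy is positive.*

**Remark 1.** Non-degeneracy has here its usual meaning for $C^2$ maps, as in [MS] and [BKNS]. It is the one used in [LM, §4], where $f$ is made exactly quadratic near $0$ by a $C^2$ conjugacy. It holds whenever $f$ is $C^3$ near $0$ and $f''(0)\ne0$.

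**Remark 2.** We quote three general results, all of which are also used in [LM]. Only the first is needed for Parts 1–3.

- **(W)** *No wandering intervals* [MS, Lemma II.3.1 and Theorem IV.A]. For a $C^2$ map with non-flat critical points, if all iterates are monotone on a non-trivial closed interval, then the orbit of each point of that interval converges to a cycle.
- **(NS)** [NS]. A unimodal map with negative Schwarzian, non-degenerate critical point and $\sum_m|(f^m)'(x_1)|^{-1/2}<\infty$ has an absolutely continuous invariant probability measure.
- **(BL)** [BL]. For a unimodal map with negative Schwarzian, non-flat critical point and no limit cycles, such a measure is unique and ergodic and has positive entropy. Its support is a cycle of intervals containing the critical point.

The proof is arranged as follows. In §2 we extract what we need from (1-1). In §3 we consider the scale invariant number

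$$A_n=\tfrac12\,\big|x_{u(n-1)}\,(f^{u(n)})''(0)\big|.$$

The Schwarz Lemma, applied to three points of the central lap of $f^{u(n)}$, bounds $A_{n+2}/A_{n+1}$ from below by $2-o(1)$ times a telescoping factor. The same three points bound $A_n$ from above in terms of the scaling ratios, and decay of geometry follows. In §4 we control distortion by adding up lengths of disjoint intervals, as in Denjoy's argument. The Theorem is deduced in §5. The Appendix proves the form of the Schwarz Lemma that we use.

**Remark 3.** The intervals of §2, the chain rule (3-3), and the passage from small distortion to the formulas of §5 follow [LM]; all are proved again here. The plan of attacking this map with real cross-ratio estimates at the Fibonacci moments belongs to [KN], which is the closest earlier work, and to [BKNS]. The argument for Lemma 2.4 is the standard one (compare [BKNS, §3.1]). The point of this note is the telescoping in Lemma 3.2, together with the shortcut of §4. Our comparison with [KN] rests on its abstract and on the account in [BKNS], so we claim no priority for individual inequalities.

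Constants $C>0$ and $q<1$ depend only on the maps and may be increased from line to line. We write $\alpha\sim\beta$ if $\alpha/\beta=\exp O(q^n)$, and $\alpha\asymp\beta$ if $\alpha/\beta=\exp O(1)$. The closed interval with endpoints $\alpha,\beta$, in either order, is $[[\alpha,\beta]]$.

## §2. The critical orbit.

The function $\chi(x)=\operatorname{sgn}(x)\sqrt{(f(x)-f(0))/(1-f(0))}$ is a $C^2$ diffeomorphism of $[-1,1]$. After conjugating by it we have

$$f(x)=\psi(x^2),\qquad \psi\in C^2[0,1],\quad\psi'>0 .$$

This multiplies $x_m$ by $\chi'(0)+O(|x_m|)$ and $(f^m)'(x_1)$ by a factor $\asymp1$, so it affects neither our estimates nor the number $a$. We use this coordinate throughout, except when quoting (NS) and (BL). Set

$$c_n=x_{u(n)},\qquad d_n=|c_n|,\qquad T_n=[-d_n,d_n],\qquad V_{n,k}=f^k(T_{n+1}).$$

By (1-1), $c_n$ and $c_{n+2}$ have opposite signs.

> **Lemma 2.1.** *For $n\ge1$, the iterate $f^{u(n)}$ maps $[0,d_{n+1}]$ homeomorphically onto $[[c_n,c_{n+2}]]$, and $0\notin V_{n,k}$ for $0<k<u(n)$. The zero $z_n$ of $f^{u(n)}$ in this interval satisfies $d_{n+2}<z_n<d_{n+1}$. For $n\ge3$, the iterate $f^{u(n)}$ maps the larger interval $[0,z_{n-1}]$ homeomorphically onto $[[c_n,c_{n-2}]]$.*

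**Proof.** By (1-1) and induction on $k\le u(n)$, the map $f^k$ carries $[0,d_{n+1}]$ homeomorphically onto $[[x_k,x_{u(n+1)+k}]]$. This interval misses $0$ for $0<k<u(n)$, and has $0$ in its interior for $k=u(n)$. Since $0\notin V_{n+1,u(n)}$, we have $z_n>d_{n+2}$. Finally, $f^{u(n-1)}$ carries $[0,z_{n-1}]$ homeomorphically onto $[[c_{n-1},0]]$, and $f^{u(n-2)}$ carries the latter homeomorphically onto $[[c_n,c_{n-2}]]$. ∎

In particular $d_2>d_3>\cdots$. Put $y_n=x_{u(n)+u(n+2)}$ and

$$J_n=f^{u(n)}(T_{n+2})=[[c_n,y_n]].$$

Since $d_{n+2}<z_n$, the point $y_n$ lies strictly between $0$ and $c_n$. Thus $J_n\subset T_n$.

> **Lemma 2.2.** *We have $|y_1|>d_4$, and $|y_n|>d_{n+1}$ for $n\ge2$.*

**Proof.** The map $f^2$ is non-negative on $[-z_2,z_2]$, while $f^2(y_1)=x_6<0$. Hence $|y_1|>z_2>d_4$. If $n\ge2$ and $|y_n|\le d_{n+1}$, then $c_{n+3}=f^{u(n-1)}(y_n)$ lies in $J_{n-1}$. This gives $|y_{n-1}|\le d_{n+3}$, contradicting the assertion for $n-1$. ∎

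So $J_n$ misses $T_{n+1}$ for $n\ge2$. The interval $J_1$ lies to the left of $T_4$, and also of the positive intervals $J_2,J_3$.

Every $k>0$ is uniquely a sum $u(n_1)+\dots+u(n_r)$ with $n_1\ge1$ and $n_{i+1}\ge n_i+2$. We call the $n_i$ the *digits* of $k$. All of them are less than $n$ exactly when $k<u(n)$.

> **Lemma 2.3.** *With this notation $f^k(T_{n_r+2})\subset J_{n_1}$; in particular $x_k\in J_{n_1}$. For $n\ge4$, the intervals $V_{n,k}$ with $0<k<u(n)$ are pairwise disjoint, and lie in $J_1\cup\dots\cup J_{n-1}$.*

**Proof.** We have $f^{u(n_r)}(T_{n_r+2})=J_{n_r}\subset T_{n_{r-1}+2}$, so the first claim follows by induction on $r$. For $0<k<u(n)$ it gives $V_{n,k}\subset J_1\cup\dots\cup J_{n-1}$. This union misses $T_n$, which contains $V_{n,u(n)}$. If $V_{n,i}$ met $V_{n,j}$ with $0<i<j<u(n)$, then $V_{n,u(n)-j+i}$ would meet $V_{n,u(n)}$, which is impossible. ∎

> **Lemma 2.4.** *The numbers $\eta_n=\max_{0\le k\le u(n)}|f^k([0,z_{n-1}])|$ tend to zero.*

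**Proof.** Suppose first that $d_n\to d>0$. All iterates are monotone on $[0,d]$, so by (W) the critical orbit converges to a cycle. This cycle contains both $d$ and $-d$. That is impossible, since $f(d)=f(-d)$ and $f$ is injective on a cycle. Hence $d_n\to0$.

If $\eta_n\not\to0$, some fixed non-trivial closed interval $U$ lies in $f^k([0,z_{n-1}])$ for a sequence of pairs $k\le u(n)$ with $n\to\infty$. Then $f^{u(n)-k}$ maps $U$ monotonically into $T_{n-2}$. No iterate is constant on $U$, so $u(n)-k\to\infty$. By (W), the orbit of a point of $U$ converges to a cycle, and this cycle must contain $0$. But $x_m\neq0$ for $m>0$. ∎

## §3. Decay of geometry.

In this section $n\ge4$. Write

$$\lambda_n=d_n/d_{n-1},\qquad \mu_n=d_n/d_{n-2}=\lambda_n\lambda_{n-1}.$$

We know nothing about these numbers except that they lie in $(0,1)$. With $Q(x)=x^2$, let

$$g_k(t)=f^k(\sqrt t)=\psi\circ(Q\circ\psi)^{k-1}(t),\qquad G_n=g_{u(n)},\qquad D_n=|G_n'(0)|.$$

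By Lemma 2.1, $G_n$ is monotone on $[0,z_{n-1}^2]$, and it maps the three points

$$0<d_{n+1}^2<z_{n-1}^2\qquad\text{to}\qquad c_n,\ \ c_{n+2},\ \ c_{n-2}.$$

The last two images lie on one side of $0$, and $c_n$ lies on the other.

> **Lemma 3.1.** *There are $\varepsilon_n\to0$ such that, for $0<t\le d_{n+1}^2$,*
> $$t\,|G_n'(t)|\ \ge\ e^{-\varepsilon_n}\,\frac{|G_n(t)-c_n|\;|G_n(t)-c_{n-2}|}{(d_n+d_{n-2})\,(1-t/d_n^2)}, \tag{3-1}$$
> *and such that*
> $$D_n\ \le\ 8e^{\varepsilon_n}\,d_n/d_{n+1}^2. \tag{3-2}$$

**Proof.** Let $b=z_{n-1}^2$, and let $p\ne s$ be points of $[0,d_{n+1}^2]$. The ratio $R(G_n;p,s,b)$ of the Appendix is the product of the corresponding ratios for the factors $Q$ and $\psi$ of $G_n$.

The factors $Q$ contribute at least $1$ if $p$ is between $s$ and $b$, and at most $1$ otherwise. Number the factors $\psi$ by $0\le k<u(n)$. Where the $k$-th one is applied, the images of $p$ and $s$ are at distance at most $2|V_{n,k}|$, and those of $p$ and $b$ are at distance at most $2\eta_n$. By Lemma 2.3, $\sum_k|V_{n,k}|\le4$. So the factors $\psi$ change $\log R$ by at most $\varepsilon_n=8\,\omega(2\eta_n)$, which tends to zero by Lemma 2.4.

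For $(p,s)=(t,0)$ we get $R\ge e^{-\varepsilon_n}$. This is (3-1) with $1-t/b$ in place of $1-t/d_n^2$, and it implies (3-1) since $b<d_n^2$.

For $(p,s)=(0,d_{n+1}^2)$ we get $R\le e^{\varepsilon_n}$, that is,

$$D_n\le e^{\varepsilon_n}\cdot\frac{d_n+d_{n+2}}{d_{n+1}^2}\cdot\frac{d_{n-2}+d_n}{d_{n-2}}\cdot\frac{1-d_{n+1}^2/b}{1-d_{n+2}/d_{n-2}}.$$

The last fraction is at most $(1-\lambda_{n+1}^2)/(1-\lambda_{n+1})\le2$, and (3-2) follows. ∎

> **Lemma 3.2.** *We have $\lambda_n\lambda_{n+1}^2\le C(2/3)^n$. Hence $\mu_n=O(q^n)$.*

**Proof.** Let $A_n=d_{n-1}D_n$. Differentiating $G_{n+2}(t)=G_n(G_{n+1}(t)^2)$ at $t=0$ gives

$$\frac{A_{n+2}}{A_{n+1}}=\frac{2\,d_{n+1}^2\,|G_n'(d_{n+1}^2)|}{d_n}. \tag{3-3}$$

Insert (3-1) with $t=d_{n+1}^2$:

$$\frac{A_{n+2}}{A_{n+1}}\ \ge\ 2e^{-\varepsilon_n}\cdot\frac{1+\mu_{n+2}}{1+\mu_n}\cdot\frac{1-\lambda_{n-1}\lambda_n\lambda_{n+1}\lambda_{n+2}}{1-\lambda_{n+1}^2}.$$

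The last numerator is at least $1-\lambda_n\lambda_{n+1}\ge\sqrt{(1-\lambda_n^2)(1-\lambda_{n+1}^2)}$. Therefore

$$\frac{A_{n+2}}{A_{n+1}}\ \ge\ 2e^{-\varepsilon_n}\cdot\frac{1+\mu_{n+2}}{1+\mu_n}\cdot\frac{\sqrt{1-\lambda_n^2}}{\sqrt{1-\lambda_{n+1}^2}}. \tag{3-4}$$

Both fractions telescope, and their product over $4\le n\le N$ is at least $\frac14\sqrt{1-\lambda_4^2}$. Since $\varepsilon_n\to0$, it follows that $A_n\ge C^{-1}(3/2)^n$.

On the other hand, (3-2) says that $A_n\le8e^{\varepsilon_n}/(\lambda_n\lambda_{n+1}^2)$. This proves the first assertion. The second follows from $\mu_{n+1}^2\le\lambda_n\lambda_{n+1}^2$. ∎

## §4. Distortion.

For an interval $K$ not containing $0$, let $\ell(K)=\int_K dx/|x|$.

> **Lemma 4.1.** *We have $\ell(J_n)=O(q^n)$.*

**Proof.** The map $G_n$ carries $[y_{n+1}^2,d_{n+1}^2]$ onto $[[c_{n+4},c_{n+2}]]\subset T_{n+2}$. Since $\mu_n\to0$, inequality (3-1) gives $|G_n'(t)|\ge d_n/(2t)$ on this interval for large $n$. Integrating, we get $2d_{n+2}\ge d_n\,\ell(J_{n+1})$. Thus $\ell(J_{n+1})\le2\mu_{n+2}$. ∎

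> **Lemma 4.2.** *Uniformly for $0<k\le u(n)$ and $0\le t\le d_{n+1}^2$, we have $g_k'(t)\sim g_k'(0)$. Moreover, $s_n=\max_{0<k\le u(n)}|V_{n,k}|$ is $O(r^n)$ for every $r>0$.*

**Proof.** Let $\delta_n=\sum_{0<k<u(n)}\ell(V_{n,k})$. We have $g_k'(t)=\psi'(t)\prod_{0<j<k}f'(g_j(t))$, where $g_j(t)\in V_{n,j}$. Since $|f''(x)/f'(x)|\le C/|x|$, this gives

$$\big|\log\big(g_k'(t)/g_k'(0)\big)\big|\le C(d_{n+1}^2+\delta_n). \tag{4-1}$$

By Lemmas 2.3 and 4.1, $\delta_n\le\sum_j\ell(J_j)<\infty$ for $n\ge4$. So the distortion in (4-1) is uniformly bounded. We use this to compare the intervals of level $n+1$ with those of the two preceding levels.

(i) For $0<k\le u(n)$, the interval $V_{n+1,k}=g_k([0,d_{n+2}^2])$ occupies a proportion $\asymp\lambda_{n+2}^2$ of $V_{n,k}$. For $k=u(n)$ this proportion equals $|J_n|/(d_n+d_{n+2})\le\ell(J_n)$. Hence it is $O(q^n)$ for every such $k$.

(ii) For $0<k\le u(n-1)$, the interval $V_{n+1,u(n)+k}=g_k([y_n^2,d_n^2])$ occupies a proportion $\asymp1-y_n^2/d_n^2=O(q^n)$ of $V_{n-1,k}$.

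It follows that $s_{n+1}\le Cq^n\max(s_n,s_{n-1})$, which proves the claim about $s_n$.

The intervals counted in $\delta_n$ and $\delta_{n-1}$ have bounded $\ell$-length, so $1/|x|$ varies by a bounded factor on each of them. For these intervals, (i) and (ii) therefore hold for $\ell$-length too. Consequently

$$\delta_{n+1}\le\ell(J_n)+Cq^n(\delta_n+\delta_{n-1})=O(q^n).$$

Also $d_n=O(q^n)$ by Lemma 3.2. Substituting in (4-1) finishes the proof. ∎

## §5. Scaling, dimension, conjugacy and measure.

**Proof of Part 1.** By Lemma 4.2 and the mean value theorem,

$$D_n\ \sim\ |G_n'(d_{n+1}^2)|\ \sim\ \frac{d_n+d_{n+2}}{d_{n+1}^2}\ \sim\ \frac{d_n}{d_{n+1}^2}. \tag{5-1}$$

Thus $A_n\sim1/(\lambda_n\lambda_{n+1}^2)$, and (3-3) becomes $A_{n+2}/A_{n+1}\sim2$. Hence $2^n\lambda_n\lambda_{n+1}^2$ converges exponentially fast to a positive limit. For $\nu_n=\log(2^{n/3}\lambda_n)$, this says that

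$$\nu_{n+1}-\log a=-\tfrac12(\nu_n-\log a)+O(q^n)$$

for some $a>0$. So $\nu_n\to\log a$ exponentially fast. ∎

The remaining parts use the numbers

$$B_k=|g_k'(0)|=\psi'(0)\,|(f^{k-1})'(x_1)|,\qquad E_n=2d_nD_n .$$

By (5-1), $E_n\sim2/\lambda_{n+1}^2\asymp2^{2n/3}$.

> **Lemma 5.1.** *Uniformly for $0<k\le u(n-1)$, we have $B_{u(n)+k}\sim E_nB_k$. If $m$ has digits $n_1,\dots,n_r$, then*
> $$|(f^m)'(x_1)|\asymp E_{n_1}\cdots E_{n_r}. \tag{5-2}$$

**Proof.** Differentiating $g_{u(n)+k}(t)=g_k(G_n(t)^2)$ at $0$ gives $B_{u(n)+k}=E_n|g_k'(d_n^2)|$. Now apply Lemma 4.2 at level $n-1$. For (5-2), start from $B_{m+1}$ and remove the digits of $m$ one at a time, largest first. The accumulated error is $\exp O(\sum_n q^n)$. ∎

**Proof of Part 2.** Since $r\le n_r=O(\log m)$, formula (5-2) gives $\log|(f^m)'(x_1)|=O(\log^2m)$. So the Liapunov exponent at $x_1$ is zero.

Next fix $n$. Write any $m$ as $k+m'$, where $k$ collects the digits $\le n$, so that $x_m=f^k(x_{m'})$. By Lemma 2.3, $x_{m'}\in T_{n+1}$, and so $x_m\in V_{n,k}$ if $k<u(n)$. Otherwise $n$ is a digit of $m$, so $x_{m'}\in T_{n+2}$ and $x_m\in V_{n+1,k}$ with $k<u(n+1)$.

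Thus $\overline{\mathcal O}$ is covered by $u(n+1)\le2^n$ closed intervals. Each has length at most $2\max(s_n,s_{n+1})$; for $V_{n,0}=T_{n+1}$ this holds because $d_n\le s_n$. By Lemma 4.2 these lengths are $O(r^n)$ for every $r>0$, so the Hausdorff dimension is zero. ∎

**Proof of Part 3.** Let tildes refer to $\tilde f$. By Part 1, $\tilde\lambda_n\sim\lambda_n$. Hence $\tilde d_n\sim\rho\,d_n$ for some $\rho>0$, and then $\tilde D_n\sim D_n/\rho$ and $\tilde E_n\sim E_n$. Define

$$w(0)=\rho,\qquad w(k)=\rho^2\,\tilde B_k/B_k\quad(k>0).$$

Then $w(u(n)+k)\sim w(k)$ for $0\le k<u(n-1)$. This follows from Lemma 5.1 if $k>0$, and from $B_{u(n)}=D_n$ if $k=0$. Consequently $w\asymp1$, and $w(m)\sim w(k)$ whenever $k$ collects the digits of $m$ that are less than $n$.

Given $m\ne m'$, let $n$ be the least digit belonging to only one of them, say to $m$. Let $k<u(n-1)$ collect their common digits below $n$. Then $x_m=f^k(p)$ and $x_{m'}=f^k(p')$, where by Lemma 2.3

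$$p\in J_n,\qquad p'\in\{0\}\cup\bigcup_{j>n}J_j .$$

We have $|p|\sim d_n$ by Lemma 4.1, and $|p'|\le d_{n+1}=O(q^nd_n)$ by Part 1. Lemma 4.2 at level $n-1$ now gives

$$x_m-x_{m'}\ \sim\ \begin{cases}c_n&\text{if }k=0,\\ g_k'(0)\,d_n^2&\text{if }k>0.\end{cases} \tag{5-3}$$

For the finitely many small values of $n$, formula (5-3) asserts only that the two sides have the same sign and comparable size. This follows from Lemma 2.2 and the sentences after it, since $k>0$ forces $n\ge3$ and $g_k$ is a diffeomorphism on $[0,d_n^2]$.

The signs of $c_n$ and $g_k'(0)$ are determined by (1-1), so they agree for the two maps. Dividing (5-3) for $\tilde f$ by (5-3) for $f$, we obtain

$$\frac{\tilde x_m-\tilde x_{m'}}{x_m-x_{m'}}\ \sim\ w(k)\ \sim\ w(m)\ \sim\ w(m'). \tag{5-4}$$

So $x_m\mapsto\tilde x_m$ is increasing and bi-Lipschitz, and it extends to a conjugacy $h$ between the closures.

For each $n$ there are only finitely many $k$, so (5-3) shows that $n\to\infty$ as $|x_m-x_{m'}|\to0$. By (5-4), the function $x_m\mapsto w(m)$ is therefore uniformly continuous, and extends to a positive continuous function $W$ on $\overline{\mathcal O}$. Passing to the closure in (5-4), we find that $(h(y)-h(x))/(y-x)-W(x)\to0$ uniformly as $|y-x|\to0$. ∎

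**Proof of Part 4.** By (5-2),

$$\sum_{m\ge1}|(f^m)'(x_1)|^{-1/2}\ \le\ C\prod_{n\ge1}\big(1+E_n^{-1/2}\big)\ <\ \infty .$$

The critical orbit does not converge to a cycle, since $0$ is recurrent and not periodic. By Singer's theorem [MS, §II.6], a limit cycle of a map with negative Schwarzian attracts a critical point or an endpoint. So the only possible limit cycle is the fixed point $1$. If it is one, we delete its basin, which carries no absolutely continuous invariant probability measure, and restrict $f$ to the remaining interval. Now (NS) and (BL) give existence, uniqueness and positive entropy.

The support $S$ is forward invariant and contains a one-sided neighborhood of $0$. If $S$ contains one half of $T_{n+1}$, then by Lemma 2.1 it contains $[[c_n,c_{n+2}]]$, and hence one half of $T_n$. Descending to $n=1$, we get $S\supset[x_1,0]$, and so $S\supset f([x_1,0])=[x_1,x_2]$. The interval $[x_1,x_2]$ is forward invariant, because $x_3<x_2$. By ergodicity it has full measure, so $S=[x_1,x_2]$. This completes the proof of Theorem 1.1. ∎

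## Appendix. A three point Schwarz Lemma.

For a strictly monotone $C^1$ function $g$, write $g[s,t]=(g(s)-g(t))/(s-t)$. For distinct points $p,s,b$ with $g'(p)\ne0$, put

$$R(g;p,s,b)=\frac{g'(p)\;g[s,b]}{g[p,s]\;g[p,b]}>0 .$$

This is the usual cross-ratio distortion with two of the four points merged (compare [MS, Chapter IV]). It is multiplicative under composition:

$$R(h\circ g;p,s,b)=R\big(h;g(p),g(s),g(b)\big)\,R(g;p,s,b).$$

> **Schwarz Lemma.** (a) *Let $p\ne0$, $s$ and $b$ lie in one of the half-lines $[0,\infty)$ or $(-\infty,0]$. Then $R(Q;p,s,b)\ge1$ if $p$ is between $s$ and $b$, and $R(Q;p,s,b)\le1$ otherwise.*
>
> (b) *If $\psi\in C^2[0,1]$ and $\psi'>0$, there is a non-decreasing function $\omega$ with $\omega(0+)=0$ such that*
> $$|\log R(\psi;p,s,b)|\le|p-s|\;\omega(|p-b|).$$

**Proof.** Part (a) follows from the identity

$$R(Q;p,s,b)=\frac{2p(s+b)}{(p+s)(p+b)}=1-\frac{(p-s)(p-b)}{(p+s)(p+b)} .$$

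For (b), the function $L(s,t)=\log\int_0^1\psi'(s+\tau(t-s))\,d\tau$ is symmetric and $C^1$ on $[0,1]^2$. It equals $\log\psi[s,t]$ off the diagonal and $\log\psi'(s)$ on it. Hence

$$\log R(\psi;p,s,b)=\int_s^p\big(\partial_1L(\xi,p)-\partial_1L(\xi,b)\big)\,d\xi ,$$

and we may take for $\omega$ the modulus of continuity of $\partial_1L$. ∎
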